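\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cons}[thm]{Construction}

\newcommand{\indsat}[2]{\operatorname{indsat}(#1,#2)}
\newcommand{\sis}[2]{\operatorname{indsat}^*(#1,#2)}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Graphs with linear and superlinear induced saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $H$-induced-saturated if it has no induced copy of $H$, but acquires one whenever an edge is added or deleted. Behrens, Erbes, Santana, Yager, and Yeager introduced $\sis{n}{H}$, the least number of edges in such a graph of order $n$. For ordinary saturation, the corresponding minimum is $O(n)$ for every $H$, by a theorem of K\'aszonyi and Tuza.

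We show that the induced version of this theorem is true for almost all graphs and false in general. For almost every $h$-vertex graph $H$, there are $H$-induced-saturated graphs of every large order $n$, and $\sis{n}{H}$ equals $hn$ up to an absolute constant factor. On the other hand, $\sis{n}{P_4\cup tK_1}$ is $\Theta(n^{3/2})$ for $t=1$ and $\Theta(n^{4/3})$ for every $t\ge2$. We also prove linear growth for $C_4$ and for odd cycles of length at least five.
\end{abstract}

\maketitle

\section{Background and Introduction}

\subsection{Background and Definitions}

The saturation number $\operatorname{sat}(n,H)$ is the least number of edges in an $n$-vertex graph that is edge-maximal subject to having no subgraph isomorphic to $H$. The basic general result about it is the theorem of K\'aszonyi and Tuza~\cite{KT} that $\operatorname{sat}(n,H)=O(n)$ for every $H$; see~\cite{CFFS} for a survey. This paper is about what becomes of that theorem for induced subgraphs.

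\begin{defn}
To \textbf{switch} a pair of vertices is to add the edge between them if it is absent and to delete it if it is present. Given $H$, a pair is \textbf{critical} if, after it is switched, it lies in an induced copy of $H$. A graph is \textbf{$H$-free} if it has no induced copy of $H$. It is \textbf{$H$-induced-saturated} if it is $H$-free and all its pairs are critical.
\end{defn}

Such graphs need not exist. Martin and Smith~\cite{MS} therefore allowed some pairs to be left undecided, and wrote $\indsat{n}{H}$ for the least number of undecided pairs needed on $n$ vertices. Thus $\indsat{n}{H}=0$ means that there is an $H$-induced-saturated graph of order $n$. In that case, Behrens, Erbes, Santana, Yager, and Yeager~\cite{BESYY} defined $\sis{n}{H}$ to be the least number of edges in such a graph.

\subsection{Notation}

Graphs are finite and simple unless stated otherwise. We write $e(G)$ for the number of edges of $G$, $\cup$ and $\vee$ for the disjoint union and join of graphs, and $[m]=\{1,\dots,m\}$. The \emph{trace} of a vertex $z$ on a set or subgraph $U$ is the set of neighbors of $z$ in $U$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none are. A \emph{module} is a set to which each outside vertex is complete or anticomplete. Two vertices, adjacent or not, are \emph{twins} if they form a module. A family of sets is \emph{laminar} if any two members are disjoint or nested. Constants in asymptotic notation may depend on $H$.

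\subsection{Observations and Previous Results}

The following facts are immediate from the definitions.

\begin{obs}\label{obs:basic}
A pair that is critical in an induced subgraph of $G$ is critical in $G$. Also, $G$ is $H$-induced-saturated exactly when $\overline G$ is $\overline H$-induced-saturated.
\end{obs}

Behrens et al.\ obtained the following bounds.

\begin{thm}[\cite{BESYY}]\label{thm:old}
For large $n$, the function $\sis{n}{H}$ is bounded if $H$ is a matching, and is linear if $H$ is the paw or a star with at least three leaves. Moreover,
\[
\tfrac52n\le\sis{n}{C_4}\le\left(\tfrac7{64}+o(1)\right)n^2 .
\]
\end{thm}

They also gave superlinear upper bounds for odd cycles. Later work has concentrated on existence. There is no $P_4$-induced-saturated graph on two or more vertices~\cite{MS}. Examples are known for all longer paths (see~\cite{D,BGJMS}), for all cycles other than $C_3$~\cite{BESYY,FHHS1,Choi}, and for several families that include many trees~\cite{AC}. Two relaxations have been settled in general. Bonamy, Groenland, Johnston, Morrison, and Scott~\cite{BGJMS} found a countably infinite $H$-induced-saturated graph whenever $H$ is neither complete nor edgeless. Liu~\cite{Liu} proved a conjecture of Fan, Hajebi, Hajebi, and Spirkl~\cite{FHHS2}: for every non-complete $H$, some finite $H$-free graph with at least one edge has all its edges critical. Neither of these two results bounds $\sis{n}{H}$.

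\subsection{The Growth of $\sis{n}{H}$}

Our first result, Theorem~\ref{thm:ec}, determines $\sis{n}{H}$ within an absolute constant factor for every $H$ with a standard adjacency property. In particular, almost every graph $H$ on $h$ vertices satisfies
\[
\indsat{n}{H}=0\qquad\text{and}\qquad \tfrac15hn\le\sis{n}{H}\le76hn
\]
for all sufficiently large $n$.

Our second result, Theorem~\ref{thm:super}, shows that a linear bound does not always hold, even when induced-saturated graphs of every large order exist:
\[
\sis{n}{P_4\cup K_1}=\Theta(n^{3/2}),\qquad
\sis{n}{P_4\cup tK_1}=\Theta(n^{4/3})\quad(t\ge2).
\]

Finally, Section~\ref{sec:cycles} lowers the quadratic bound of Theorem~\ref{thm:old} to $(5+o(1))n$ and gives a linear bound for odd cycles. The three sections can be read independently.

\section{Almost All Graphs}\label{sec:ec}

In this section we construct sparse $H$-induced-saturated graphs whenever $H$ has the following property; see~\cite{Bonato} for background on it.

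\begin{defn}
A \textbf{pattern} on a set $T$ of vertices is a subset of $T$. It is \textbf{realized} by a vertex outside $T$ whose trace on $T$ is that subset. A graph is \textbf{$k$-existentially closed} ($k$-e.c.) if every pattern on every set of at most $k$ vertices is realized.
\end{defn}

Fix a $57$-e.c.\ graph $H$ on $h$ vertices. A pattern on at most three vertices extends in at least $2^{54}$ ways to a pattern on a fixed set of $57$ vertices, so it has at least $2^{54}$ realizations. Put
\[
w=w(H)=\min_{ab\in E(H)}\max\{\deg(a),\deg(b)\}.
\]
Fix an edge $uv$ attaining this minimum, a nonneighbor $v'\ne u$ of $u$, and any fourth vertex $p$.

We make a pair critical by attaching to it a copy of $H$ with one pair switched, as is done in~\cite{BGJMS}. The difficulty is that each copy brings new pairs, while we need the process to end and the result to be sparse. We begin with the pieces to be attached.

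\begin{defn}
A \textbf{white lock} is a copy of $H-u-v$, and a \textbf{black lock} is a copy of $H-u-v'$. Given $m\ge1$, a \textbf{rack} is obtained from a white lock as follows: each vertex that is adjacent in $H$ to exactly one of $u,v$ is replaced by $m+1$ nonadjacent twins, with \textbf{indices} $0,\dots,m$. Locks and racks are called \textbf{units}.

The \textbf{origin} of a vertex of a unit is the vertex of $H$ that it copies. Its \textbf{label} $c\in\{0,1\}^3$ records whether the origin is adjacent to $u$, to $v$, and to $p$, with $v'$ in place of $v$ in a black lock. We write $U^c$ for the set of vertices of a unit $U$ with label $c$.

A lock $L$ has two \textbf{keys}. The key $L_1$ consists of the copies of neighbors of $u$, and $L_2$ consists of the copies of neighbors of $v$ (of $v'$, if $L$ is black). A rack $R$ has keys $R_0,\dots,R_m$, where $R_s$ consists of the vertices of index $s$ and the copies of common neighbors of $u$ and $v$.

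Two vertices are \textbf{properly joined} for $U$ if they are adjacent when $U$ is a black lock, and nonadjacent otherwise.
\end{defn}

\begin{obs}\label{obs:lock}
Let a unit $U$ be an induced subgraph of $G$. If $a,b\notin U$ are properly joined for $U$, and their traces on $U$ are distinct keys, then $ab$ is critical.
\end{obs}

\begin{proof}
If $U$ is a lock, then switching $ab$ turns $U\cup\{a,b\}$ into a copy of $H$. If $U$ is a rack and the traces are $R_s$ and $R_t$, keep only the vertices without an index, the index $s$ copies of neighbors of $u$, and the index $t$ copies of neighbors of $v$. This leaves a white lock $L$ on which the traces are $L_1$ and $L_2$.
\end{proof}

The first construction takes care of all pairs between a collection of units and an outside vertex.

\begin{cons}\label{cons:star}
Let $W$ be a disjoint union of units, and let $\mathcal K$ consist of their keys and the empty set. We form a graph $W^*$ with three \emph{layers}, indexed by $\Z_3$. Put $W$ in layer $0$. For each $\kappa\in\mathcal K$, each $\ell\in\Z_3$, each label $c$, and each $\chi\in\{\text{black},\text{white}\}$, put a new lock $L(\kappa,\ell,c,\chi)$ of color $\chi$ in layer $\ell$. Let
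\[
\kappa^*=\kappa\cup\bigcup_{\ell,c,\chi}L(\kappa,\ell,c,\chi)_1 .
\]
For each $\kappa$ and each vertex $z$ of label $c$ in layer $\ell-1$, make $z$ complete to $L(\kappa,\ell,c,\chi)_2$, where $\chi$ is black if $z\in\kappa^*$ and white otherwise. There are no other edges between units. In particular, each layer induces a disjoint union of units.
\end{cons}

\begin{lem}\label{lem:star}
For $\kappa\in\mathcal K$ we have $|\kappa^*|\le50w$. If $W^*$ is an induced subgraph of $G$ and a vertex $a\notin W^*$ has trace $\kappa^*$ on it, then $az$ is critical for every $z\in W^*$.
\end{lem}

\begin{proof}
We have $|\kappa|\le2w$, and each of the other $48$ sets in the union has size at most $w$. For the second statement, apply Observation~\ref{obs:lock} to the lock $L(\kappa,\ell,c,\chi)$ to which $z$ was attached.
\end{proof}

We use two instances of this construction. Let $M=R^*$, where $R$ is a rack; it has $O(m)$ vertices. Let $S=W^*$, where $W$ consists of one black and one white lock, called the \emph{base locks} of $S$. The graph $S$ does not depend on $m$.

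A \emph{task} is a pair $(A,B)$ of nonempty sets that are complete or anticomplete to each other, such that all vertices of $A$ have the same origin, as do all vertices of $B$. It \emph{covers} the pairs with one end in each set. One copy of $S$ will make all pairs of one task critical. The next construction links many copies of $S$ so that they create fewer tasks than they can serve.

\begin{cons}
Let $E=E(S)$ and $q\ge2$. The graph $\Gamma$ has vertex set $V(S)\times[q]^E$. Vertices $(a,\sigma)$ and $(b,\tau)$ are adjacent if and only if $ab\in E$ and $\sigma_e=\tau_e$ for all $e\ne ab$. Each set $S_\sigma=V(S)\times\{\sigma\}$ induces a copy of $S$, from which its vertices inherit their units, origins, labels, and layers.
\end{cons}

\begin{lem}\label{lem:gamma}
The graphs $\Gamma$ and $M$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each triangle of $\Gamma$ lies in some $S_\sigma$, and each vertex of $\Gamma-S_\sigma$ has at most one neighbor in $S_\sigma$.
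\item The pairs of $\Gamma$ can be covered by $O(q^{|E|-1})$ tasks, and those of $M$ by $O(m)$ tasks.
\end{enumerate}
\end{lem}

\begin{proof}
If $(a,\sigma),(b,\tau),(c,\rho)$ form a triangle, then $a,b,c$ are distinct, so $\sigma_{ab}=\rho_{ab}=\tau_{ab}$. Hence $\sigma=\tau$, and likewise $\tau=\rho$. If $(b,\tau)$ is adjacent to $(a,\sigma)$ with $\sigma\ne\tau$, then $ab$ is the only coordinate in which $\sigma$ and $\tau$ differ, and this determines $a$. This proves (a).

For $ab\in E$, call $\Lambda\subseteq[q]^E$ an \emph{$ab$-line} if it is obtained by fixing all coordinates other than $ab$. The $|E|q^{|E|-1}$ tasks $(\{a\}\times\Lambda,\{b\}\times\Lambda)$, with $\Lambda$ an $ab$-line, cover the edges of $\Gamma$.

Consider a nonedge $(a,\sigma)(b,\tau)$. If $a\ne b$ and $ab\notin E$, then it is covered by the task $(\{a\}\times[q]^E,\{b\}\times[q]^E)$. Otherwise $\sigma_e\ne\tau_e$ for some $e\ne ab$, and it is covered by
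\[
\bigl(\{(a,\rho):\rho_e=\sigma_e\},\ \{(b,\rho):\rho_e\ne\sigma_e\}\bigr).
\]
There are $O(q)$ tasks of these two forms, and $|E|\ge2$.

In $M$, the pairs containing a given vertex $z$ are covered by at most $2h$ tasks: sort the other vertices by origin and by adjacency to $z$.
\end{proof}

We now let three copies of $\Gamma$ serve one another cyclically. Such an arrangement of witnesses is a familiar device in the construction of finite models; see~\cite{GKV}.

\begin{cons}\label{cons:main}
Let $n$ be large and $m=\lceil n^{1/3}\rceil$. Take $q=\lceil(Cm)^{1/|E|}\rceil$, with $C$ a large constant. Then $\Gamma$ has $O(m)$ vertices. By Lemma~\ref{lem:gamma}(b), there is a list of $q^{|E|}$ tasks, with repetitions allowed, that covers all pairs inside $\Gamma$ and all pairs inside $M$.

Take disjoint copies $\Gamma_i$ of $\Gamma$ and $M_i$ of $M$, for $i\in\Z_3$. Add an independent set $X\subseteq[m]^{\Z_3}$ that brings the number of vertices to $n$. Form $G$ by adding the following edges.
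\begin{enumerate}[label=(G\arabic*)]
\item Match the listed tasks of $\Gamma_i$ and $M_i$ with the copies $S_\sigma$ in $\Gamma_{i+1}$. Suppose $(A,B)$ is matched with $S_\sigma$. Let $L$ be the black base lock of $S_\sigma$ if $A$ is complete to $B$, and the white one otherwise. On $S_\sigma$, give the vertices of $A$ trace $L_1^*$, those of $B$ trace $L_2^*$, and all other vertices of $\Gamma_i\cup M_i$ trace $\emptyset^*$.
\item On $M_i$, give each $x\in X$ trace $R_{x_i}^*$, each vertex of $\Gamma_i$ trace $R_0^*$, and each vertex of $\Gamma_{i-1}\cup M_{i-1}$ trace $\emptyset^*$.
\end{enumerate}
The set $X$ is anticomplete to each $\Gamma_i$. The edges between any other two of the seven parts are specified exactly once by these rules.
\end{cons}

\begin{prop}\label{prop:critical}
Every pair of the graph $G$ in Construction~\ref{cons:main} is critical.
\end{prop}

\begin{proof}
The pairs specified by (G1) or (G2) are critical by Lemma~\ref{lem:star}. A pair inside $\Gamma_i$ or $M_i$ is covered by a task, and Observation~\ref{obs:lock} applies to the corresponding base lock. Two vertices of $X$ differ in some coordinate $i$, so they have distinct keys on the rack of $M_i$. The same is true of a vertex of $X$ and a vertex of $\Gamma_i$. These pairs are nonadjacent, so Observation~\ref{obs:lock} applies again.
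\end{proof}

To show that $G$ is $H$-free, we list the possible traces on a unit $U$. Call a subset of $U$ \emph{narrow} if it is $U^c\cap\kappa$ or $U^c\setminus\kappa$, where $\kappa$ is empty or a key of $U$. Call it \emph{nearly constant} if, apart from the vertices of at most two origins, it contains all of $U$ or none of $U$. Since patterns on three vertices of $H$ have many realizations, a key contains vertices of different labels, and both contains and misses vertices of at least three origins. So a key is neither narrow nor nearly constant.

\begin{lem}\label{lem:traces}
Let $U$ be a unit of $G$. The trace on $U$ of every outside vertex is a key, narrow, or nearly constant. Any two outside vertices whose traces are distinct keys are properly joined for $U$.
\end{lem}

\begin{proof}
Let $U$ lie in layer $\ell$ of $W^*$, where $W^*$ is either $M_i$ or a copy $S_\sigma$ in $\Gamma_i$. Each set $\kappa^*$ meets $U$ in a key or not at all. Let $z\notin U$.

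Suppose first that $z\in W^*$ and its trace on $U$ is nonempty. If $z$ is in layer $\ell+1$, then the trace is $U^c\cap\kappa^*$ or $U^c\setminus\kappa^*$, which is narrow. Otherwise $z$ is in layer $\ell-1$, the unit $U$ is one of the locks added in Construction~\ref{cons:star}, and the trace is $U_2$.

If (G1) or (G2) gives $z$ a trace $\kappa^*$ on $W^*$, then its trace on $U$ is a key or empty.

In all remaining cases the trace is nearly constant. If $z\in\Gamma_{i+1}$ lies in the copy of $S$ matched with $(A,B)$, then $z$ is complete or anticomplete to $U\setminus(A\cup B)$. If $z\in M_{i+1}$, then it is complete or anticomplete to $U$. The other cases have $U\subseteq\Gamma_i$. Then a vertex of $M_i\cup X$ is complete or anticomplete to $U$, and a vertex of $\Gamma_i-W^*$ has at most one neighbor in $U$ by Lemma~\ref{lem:gamma}(a).

We can now read off which vertices have keys. If $U=L(\kappa,\ell,c,\chi)$, then $U_1$ belongs to the vertices that were given trace $\kappa^*$ on $W^*$. The key $U_2$ belongs to certain vertices of $W^*$, which lie in $\kappa^*$ if $\chi$ is black and outside $\kappa^*$ if $\chi$ is white. If $U$ is a base lock, then its keys are unused or belong to the two sides of a task of the appropriate kind. If $U$ is a rack, then $R_0$ belongs to the vertices of $\Gamma_i$, and the other keys belong only to vertices of $X$. In each case, vertices with distinct keys are properly joined.
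\end{proof}

\begin{prop}\label{prop:free}
The graph $G$ in Construction~\ref{cons:main} is $H$-free.
\end{prop}

\begin{proof}
Suppose $G[F]\cong H$. For disjoint $Y,Z\subseteq F$, call $(Y,Z)$ \emph{rich} if every pattern on at most three vertices of $F\setminus Z$ is realized by a vertex of $Y$.

\smallskip\noindent
\emph{Step 1: There is a rich pair $(Y,Z)$ with $|Z|\le54$ and $Y$ inside a unit $U$.}

We use a finite form of the pigeonhole property of the countable random graph~\cite{Cam}. Partition $V(G)$ into sets $V_1,\dots,V_{19}$, namely $X$ and the three layers of each $\Gamma_i$ and each $M_i$. We claim that $((F\cap V_j)\setminus Z,Z)$ is rich for some $j$ and some $Z\subseteq F$ with $|Z|\le54$.

If not, then for $j=1,\dots,19$ in turn, put $Z_j=T_1\cup\dots\cup T_{j-1}$, and choose a pattern on a set $T_j\subseteq F\setminus Z_j$, with $|T_j|\le3$, that is not realized in $(F\cap V_j)\setminus Z_j$. Together these form a pattern on at most $57$ vertices. Some vertex of $F$ realizes it, and this vertex lies in some $V_j$, a contradiction.

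Let $Y=(F\cap V_j)\setminus Z$ be as claimed. Then $G[Y]$ is $3$-e.c., so it is connected, has an edge, and has each edge in a triangle. Thus $V_j\ne X$, and by Lemma~\ref{lem:gamma}(a) the set $Y$ lies in one layer of a single $S_\sigma$ or $M_i$. Being connected, it lies in one unit $U$.

\smallskip\noindent
\emph{Step 2: If $(Y,Z)$ is any rich pair with $Y\subseteq U$, then the vertices of $Y$ have distinct origins. Moreover, $F\setminus(U\cup Z)$ has at most two vertices, and their traces on $U$ are not nearly constant.}

Two vertices of $Y$ with the same origin would have the same neighbors in $Y$, contrary to richness. Let $z\in F\setminus(U\cup Z)$. The patterns on $z$ and two vertices of $Y$ give $z$ at least four neighbors and four nonneighbors in $Y$. So its trace is not nearly constant, and by Lemma~\ref{lem:traces} it is a key or narrow.

Suppose there are three such vertices. Their traces divide $U$ into eight nonempty classes. If all three traces are keys, then they are distinct, so $U$ is a rack. But no vertex of a rack lies in exactly two of three distinct keys. Hence one trace is narrow and lies in some $U^c$, and the other two divide $U^c$ into four nonempty classes. However, a key or narrow set meets $U^c$ in nothing, in everything, in the vertices of one index, or in the vertices of all indices but one. No two such sets give four nonempty classes.

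\smallskip\noindent
\emph{Step 3: The contradiction.}

By Steps 1 and 2, $|F\setminus U|\le56$. Each pattern on at most three vertices of $F$ has at least $2^{54}$ realizations in $F$, so $(F\cap U,\emptyset)$ is rich. Apply Step 2 to this pair. Since only $h-2$ origins occur in $U$, the set $F$ consists of exactly one vertex of $U$ of each origin, and two vertices $a,b\notin U$.

In particular, $F\cap U$ contains a copy $\hat p$ of $p$. A narrow set is contained in $N(\hat p)$ or disjoint from it. By richness, neither $a$ nor $b$ has a narrow trace, and their traces differ. So their traces are distinct keys, and they are properly joined by Lemma~\ref{lem:traces}.

If $U$ is a lock, then $G[F]$ is $H$ with one pair switched, and has $e(H)\pm1$ edges. If $U$ is a rack, then $ab$ is a nonedge, and each vertex of $F\cap U$ has at most as many neighbors in $\{a,b\}$ as its origin has in $\{u,v\}$. Then $G[F]$ has at most $e(H)-1$ edges. Both cases contradict $G[F]\cong H$.
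\end{proof}

\begin{thm}\label{thm:ec}
Let $H$ be $57$-e.c., and let $w=w(H)$. For all sufficiently large $n$, we have $\indsat{n}{H}=0$ and
\[
\frac{w-1}{2}\,(n-w+1)\le\sis{n}{H}\le150wn+O(n^{2/3}).
\]
\end{thm}

\begin{proof}
The graph $G$ is $H$-induced-saturated by Propositions~\ref{prop:critical} and~\ref{prop:free}. Each vertex of $X$ has degree at most $150w$ by Lemma~\ref{lem:star}, and there are $O(n^{1/3})$ other vertices. This gives the upper bound.

For the lower bound we follow the argument for stars in~\cite{BESYY}. An edge added to an $H$-induced-saturated graph lies in a copy of $H$, so one of its ends already had degree at least $w-1$. The vertices of smaller degree therefore form a clique, and there are at most $w-1$ of them.
\end{proof}

\begin{cor}
As $h\to\infty$, a proportion $1-o(1)$ of the graphs $H$ on $[h]$ satisfy $\indsat{n}{H}=0$ and $hn/5\le\sis{n}{H}\le76hn$ for all sufficiently large $n$.
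\end{cor}

\begin{proof}
A uniformly random graph on $[h]$ fails to be $57$-e.c.\ with probability at most $(2h)^{57}(1-2^{-57})^{h-57}=o(1)$. With probability $1-o(1)$ all its degrees are $(\frac12+o(1))h$, and then so is $w(H)$.
\end{proof}

Theorem~\ref{thm:ec} also applies to explicit graphs, such as all sufficiently large Paley graphs~\cite{BT}. Since the complement of a $57$-e.c.\ graph is $57$-e.c., it also shows that the maximum number of edges in an $n$-vertex $H$-induced-saturated graph is $\binom n2-\Theta(n)$ for these $H$.

\section{$P_4$ with Isolated Vertices}\label{sec:super}

In this section we determine the order of magnitude of $\sis{n}{H_t}$, where $H_t=P_4\cup tK_1$ and $t\ge1$. We give separate constructions for $t\ge2$ and $t=1$, followed by a lower bound that matches both.

\begin{cons}\label{cons:t2}
Let $t\ge2$ and $m\ge t+2$. Take the bipartite graph with sides $[m]$ and $\binom{[m]}2$, in which $i$ is adjacent to $e$ if and only if $i\notin e$. Add $t-2$ isolated vertices to obtain $G_0$. Form $G$ by replacing each vertex of $G_0$ with a clique of at least two twins.
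\end{cons}

\begin{prop}\label{prop:t2}
The graph $G$ in Construction~\ref{cons:t2} is $H_t$-induced-saturated.
\end{prop}

\begin{proof}
Since $H_t$ has no adjacent twins, an induced $H_t$ in $G$ would give one in $G_0$. An induced $P_4$ in $G_0$ has the form $i\,e\,j\,f$ with $i,j\in[m]$. The non-isolated vertices anticomplete to it are the set $\{i,j\}$ and, if it exists, the element of $e\cap f$. These two are adjacent. So at most $t-1$ independent vertices are anticomplete to the path, and $G$ is $H_t$-free.

For distinct $i,j,k,l\in[m]$, the path $i\,\{k,l\}\,j\,\{i,k\}$ is anticomplete to $k$ and to $\{i,j\}$. Hence each vertex of $G_0$ is an isolated vertex of some induced $H_{t-1}$. It follows that the edges inside the cliques are critical.

Below, a prime denotes another vertex of the same clique. Consider an edge $ke$ with $k\in[m]$, and choose a $2$-set $f\ne e$ that avoids $k$. Deleting $ke$ creates the induced path $f\,k\,e'\,e$. It is anticomplete to the $m-1$ sets that contain $k$, so $ke$ is critical.

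Finally, adding a nonedge $ab$ creates the induced path $a'\,a\,b\,b'$. If $a\in[m]$ and $b$ is a set containing $a$, then the other $m-2$ sets containing $a$ are anticomplete to this path. In the remaining cases, up to symmetry, $a$ and $b$ lie in the union of one side of the bipartite graph with the isolated vertices. That side supplies $t$ further independent vertices anticomplete to the path.
\end{proof}

For $t=1$ we work in the complement. The complement of $H_1$ is the \emph{gem} $K_1\vee P_4$, and a graph is gem-free exactly when every neighborhood is $P_4$-free. Two kinds of pairs are critical for the gem:
\begin{enumerate}[label=(\roman*)]
\item an edge of an induced $C_4$ that lies in a neighborhood;
\item a nonedge of an induced $2K_2$ that lies in a neighborhood.
\end{enumerate}

\begin{lem}\label{lem:T}
Let $T$ be the graph on $\Z_3^4$ in which $(i,j,a,b)$ and $(i',j',a',b')$ are adjacent if
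\[
i=i',\ j\ne j',\ a\ne a'\qquad\text{or}\qquad j=j',\ i\ne i',\ b\ne b'.
\]
Every neighborhood in $T$ induces $4K_{3,3}$, and $T$ is gem-induced-saturated.
\end{lem}

\begin{proof}
The first rule gives each vertex four triples of neighbors, each triple obtained by varying $b$. These induce $2K_{3,3}$. The second rule gives another $2K_{3,3}$, anticomplete to the first. So $T$ is gem-free, and every edge lies in a triangle and satisfies (i).

For nonadjacent $x=(i,j,a,b)$ and $y=(i',j',a',b')$, it suffices to find a vertex $z$ such that $x$ and $y$ lie in different components of $T[N(z)]$. If $i=i'$ and $(j,a)\ne(j',a')$, take $z=(i,j'',a'',0)$ with $j''\notin\{j,j'\}$ and $a''\notin\{a,a'\}$. The case in which $j=j'$ and $(i,b)\ne(i',b')$ is symmetric. Otherwise $i\ne i'$ and $j\ne j'$, and we take $z=(i,j',a+1,b'+1)$.
\end{proof}

The value of $i+j$ properly colors $T$ with three classes $A,B,C$ of size $27$. Each vertex lies in a triangle, so it has a neighbor in both of the other classes.

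\begin{cons}\label{cons:t1}
Let $N\ge3$ and $r\ge1$. For $p\in[2N]$, take a copy of $T$ with classes $A_p^1,B_p,C_p$. Add sets $A_p^2,\dots,A_p^r$, each consisting of new nonadjacent twins of two or three distinct vertices of $A_p^1$. Call the resulting graph \emph{column} $p$, and put $A_p=\bigcup_\ell A_p^\ell$. Call the sets $\{2j-1,2j\}$ \emph{couples}.

For $p\ne q$, make $B_p$ complete to $B_q$, and $C_p$ complete to $C_q$. If $\{p,q\}$ is not a couple, make $A_p$ complete to $A_q$. If it is a couple, make only $A_p^\ell$ complete to $A_q^\ell$, for each $\ell$. The \emph{rows} of the resulting graph $J$ are $\bigcup A_p$, $\bigcup B_p$, and $\bigcup C_p$.
\end{cons}

\begin{prop}\label{prop:t1}
The graph $J$ in Construction~\ref{cons:t1} is gem-induced-saturated.
\end{prop}

\begin{proof}
The neighborhood of a vertex consists of a part in its row and a part in its column, and the two parts are anticomplete. The column part is a disjoint union of complete bipartite graphs. Each row is a join of graphs that are edgeless or are disjoint unions of complete bipartite graphs. So both parts are $P_4$-free, and $J$ is gem-free.

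Two vertices of a column that copy distinct vertices of $T$ lie in an induced copy of $T$, so they form a critical pair. An edge of a row joins two of the sets $A_p^\ell,B_p,C_p$. These two sets are independent, have size at least two, are complete to each other, and lie in the neighborhood of another vertex of the row. So (i) applies.

Each remaining nonedge inside a row joins $A_p^\ell$ to $A_q^{\ell'}$, where $\ell\ne\ell'$ and $p,q$ are equal or form a couple. It lies in an induced $2K_2$ in the part of the row belonging to that couple, and (ii) applies.

Finally, let $x$ and $y$ lie in different rows and different columns. We may assume $y\notin\bigcup A_p$. Let $z$ be a neighbor of $x$ in the column of $x$ and the row of $y$. Then $x$ lies in the column part of $N(z)$ and $y$ in the row part. Neither is isolated there, so (ii) applies.
\end{proof}

We turn to the lower bound. In a sparse $H_t$-free graph, the vertices of low degree induce a $P_4$-free graph. We show that this graph has many pairs of twins, and that many vertices of high degree are needed to make those pairs critical. We use two standard facts about a $P_4$-free graph with at least two vertices~\cite{CLS}: it has a pair of twins, and if it is connected, then it is the join of two nonempty graphs.

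\begin{lem}\label{lem:twins}
Let $d\ge1$. A $P_4$-free graph with $\nu\ge4$ vertices and at most $d\nu$ edges has at least $\nu/(64d)$ pairwise anticomplete pairs of twins.
\end{lem}

\begin{proof}
We maintain a family of pairwise anticomplete connected modules, starting with the components. If a member $Q$ has more than $32d$ vertices, write it as the join of $Q'$ and $Q''$ with $1\le|Q'|\le|Q''|$. Discard $Q'$, and replace $Q$ with the components of $Q''$, which are again modules. Each discarded vertex has degree more than $16d$. So at most $\nu/8$ vertices are discarded, in at most $\nu/8$ steps.

The one-vertex members that are present at the start, or that are created in a single step, are twins of one another. Group them into pairs, losing at most $\nu/8+1$ vertices in all. We now have pairwise anticomplete modules, of sizes between $2$ and $32d$, that cover at least $3\nu/4-1\ge\nu/2$ vertices. Each contains a pair of twins of the whole graph.
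\end{proof}

\begin{lem}\label{lem:laminar}
For every laminar family on a nonempty finite set $P$, there are $x\in P$ and $P'\subseteq P\setminus\{x\}$, with $|P'|\ge\log_2|P|$, such that each member avoiding $x$ contains at most one point of $P'$.
\end{lem}

\begin{proof}
We use induction on $|P|$, the case $|P|=1$ being trivial. Add all singletons to the family. The maximal members other than $P$ partition $P$ into $r\ge2$ parts. Apply induction to a largest part, and add to $P'$ one point from each other part. A member avoiding $x$ lies within one part, and $|P'|\ge r-1+\log_2(|P|/r)\ge\log_2|P|$.
\end{proof}

\begin{lem}\label{lem:count}
Let $G$ be $H_t$-induced-saturated, and let $V(G)$ be partitioned into sets $D$ and $Y$, with $G[D]$ being $P_4$-free. Any family of pairwise anticomplete pairs of twins of $G[D]$ has size at most
\[
(t-1)|Y|^2+(2t+1)|Y|+2^{t+4}(|Y|+1).
\]
\end{lem}

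\begin{proof}
Twins remain twins when their pair is switched, and the only twins in $H_t$ are pairs of isolated vertices. This gives the following fact.
\begin{equation}\label{eq:twins}
\text{Any two twins of $G$ are adjacent, and are anticomplete to an induced $P_4$.}
\end{equation}

Let $I$ consist of both vertices of each nonadjacent pair in the family, and one vertex of each adjacent pair. It is independent. Suppose the traces on $I$ of two vertices $c,c'$ are neither disjoint nor nested. Choose $a,b,z\in I$ adjacent to $c$ only, to $c'$ only, and to both, respectively. Then $a\,c\,c'\,b$ or $a\,c\,z\,c'$ is an induced $P_4$. Hence $c$ and $c'$ are not both in $D$, and they have fewer than $t$ common nonneighbors in $I$. In particular, the traces on $I$ of the vertices of $D$ form a laminar family.

Whenever two vertices of $Y$ have fewer than $t$ common nonneighbors in $I$, discard the pairs that contain those nonneighbors. At most $(t-1)|Y|^2$ pairs are discarded. Let $I_0$ be the part of $I$ in the remaining pairs, which we may assume is nonempty. By the previous paragraph, the traces of two vertices of $Y$ never divide $I_0$ into four nonempty classes.

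Fix $z_0\in I_0$. For $c\in Y$, let $S_c$ be whichever of $I_0\cap N(c)$ and $I_0\setminus N(c)$ avoids $z_0$. The sets $S_c$ form a laminar family. The trace on $Y$ of a vertex $x\in I_0$ is determined by the smallest $S_c$ containing $x$, or by the fact that there is none. So there are at most $|Y|+1$ such traces.

Say that $c\in Y$ \emph{splits} a pair if it is adjacent to exactly one of its vertices. We count the remaining pairs in three cases.

\smallskip\noindent
\emph{Case 1: Adjacent pairs that are split.}
Suppose $c$ splits $t+2$ of them, say $x_jx_j'$ with $c$ adjacent to $x_j$. Then the path $x_1'\,x_1\,c\,x_2$ and the vertices $x_3',\dots,x_{t+2}'$ induce $H_t$. So there are at most $(t+1)|Y|$ such pairs.

\smallskip\noindent
\emph{Case 2: Nonadjacent pairs that are split.}
Assign to each such pair a vertex $c$ that splits it, with $S_c$ minimal. If $x$ is the vertex of the pair in $S_c$, then $S_c$ is the smallest member containing $x$, since a smaller one would also split the pair.

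Suppose $c$ is assigned to $t+1$ pairs $x_jx_j'$, with $x_j\in S_c$. The vertices $x_j$ have the same trace on $Y$. By \eqref{eq:twins} no two of them are twins in $G$, so any two are distinguished by a vertex of $D$. Choose $y\in D$ whose trace on $\{x_1,\dots,x_{t+1}\}$ is nonempty and minimal. By laminarity this trace is a single vertex, say $x_1$. The $t+1$ pairs together form an independent set, so $y$ is in none of them. As they are twins in $G[D]$, the vertex $y$ is complete to the first pair and anticomplete to the others.

Rename the vertices within each pair so that $c$ is adjacent to $x_j$ and not to $x_j'$. Consider the path $x_1'\,y\,c\,x_2$ if $yc$ is an edge, and $x_1'\,y\,x_1\,c$ otherwise. It is induced and is anticomplete to $x_2',\dots,x_{t+1}'$, a contradiction. So there are at most $t|Y|$ such pairs.

\smallskip\noindent
\emph{Case 3: Pairs that are not split.}
These are twins in $G$. Suppose $2^{t+4}$ of them have the same trace on $Y$, and let $P\subseteq I_0$ contain one vertex of each. Apply Lemma~\ref{lem:laminar} to the traces on $P$ of the vertices of $D$, obtaining $x$ and $P'$ with $|P'|\ge t+4$. By \eqref{eq:twins}, some induced $P_4$ is anticomplete to $x$. Its vertices in $Y$ have no neighbors in $P$, and each of its vertices in $D$ is equal or adjacent to at most one vertex of $P'$. Hence $t$ vertices of $P'$ are anticomplete to the path, a contradiction. So there are at most $2^{t+4}(|Y|+1)$ such pairs.
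\end{proof}

\begin{thm}\label{thm:super}
For fixed $t\ge1$ and all sufficiently large $n$, we have $\indsat{n}{P_4\cup tK_1}=0$ and
\[
\sis{n}{P_4\cup tK_1}=
\begin{cases}
\Theta(n^{3/2})&\text{if }t=1,\\
\Theta(n^{4/3})&\text{if }t\ge2.
\end{cases}
\]
\end{thm}

\begin{proof}
For $t\ge2$, use Proposition~\ref{prop:t2} with $m=\lfloor n^{1/3}\rfloor$. Replace the elements of $[m]$ and the isolated vertices with cliques of size two. Divide the remaining vertices as evenly as possible among the other $\binom m2$ cliques, which then have size $\Theta(n^{1/3})$. The graph has $O(n^{4/3})$ edges.

For $t=1$, use Proposition~\ref{prop:t1} with $N=\lfloor\sqrt n\rfloor$, and with $r$ maximal subject to $2N(81+2(r-1))\le n$. Then $r=\Theta(\sqrt n)$, and we reach order $n$ by giving fewer than $4N$ of the sets $A_p^\ell$ size three. Each nonedge of $J$ has an end among the $108N$ vertices of the last two rows, or has both ends in the columns of one couple. So $\overline J$ has $O(Nn+Nr^2)=O(n^{3/2})$ edges, and it is $H_1$-induced-saturated by Observation~\ref{obs:basic}.

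For the lower bound, let $G$ be $H_t$-induced-saturated of order $n$, and put $d=\max\{1,e(G)/n\}$. We may assume $d\le\sqrt n$. Let $Y$ be the set of vertices of degree at least $n/5$, and let $D=V(G)\setminus Y$. Then $|Y|\le10d$ and $|D|\ge n/2$. An induced $P_4$ in $G[D]$ would be anticomplete to at least $n/5$ vertices. As $e(G)=o(n^2)$, these would include $t$ independent vertices, by Tur\'an's theorem. So $G[D]$ is $P_4$-free.

The graph $G[D]$ has at most $2d|D|$ edges, so Lemmas~\ref{lem:twins} and~\ref{lem:count} give
\[
\frac{n}{256d}\le100(t-1)d^2+O(d).
\]
Hence $d=\Omega(n^{1/2})$ if $t=1$, and $d=\Omega(n^{1/3})$ if $t\ge2$.
\end{proof}

\section{$C_4$ and Odd Cycles}\label{sec:cycles}

In this section we prove linear bounds for the cycles treated in~\cite{BESYY}. For $C_4$ we use two results from that paper. First, replacing a vertex of a $C_4$-induced-saturated graph with a clique of twins gives another such graph. Second, the following graph $K$ is $C_4$-induced-saturated. It has a \emph{rim} $\Z_{20}$, in which vertices at cyclic distance at most four are adjacent, and four pairwise nonadjacent \emph{hubs}. Hub $i$ is adjacent to the rim vertices congruent to $i$ modulo $4$. (This is the graph $I_5^4$ of~\cite{BESYY}, with $w_\ell^i$ renamed $4\ell-i$.)

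\begin{cons}\label{cons:c4}
Let $m\ge5$ be odd. Replace hub $i$ of $K$ with a clique $Q_i$ of twins, labeled by $\Z_m$. For $(a,b)\in\Z_m^2$, define four \emph{triples}, of types $1$ to $4$, by listing their members in $Q_1,\dots,Q_4$:
\begin{align*}
\tau_1(a,b)&=(\,\cdot\,,\ b,\ a+b,\ a-b-3),&
\tau_2(a,b)&=(a,\ \cdot\,,\ a+b,\ a-b+1),\\
\tau_3(a,b)&=(a,\ b,\ \cdot\,,\ a-b),&
\tau_4(a,b)&=(a,\ b,\ a+b,\ \cdot\,).
\end{align*}
Form $G$ by adding each triple as a new vertex, adjacent to its three members and to the triples with which it shares two members.
\end{cons}

\begin{prop}\label{prop:c4}
The graph $G$ in Construction~\ref{cons:c4} is $C_4$-induced-saturated.
\end{prop}

\begin{proof}
Since $m$ is odd, any two vertices from different cliques lie in exactly one triple of each type that meets both cliques. So each triple is adjacent to exactly one triple of each other type, and to none of its own type. Adjacent triples agree in every clique that both meet.

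The triple $\tau_4(a,b)$ is adjacent to $\tau_i(a,b)$ for $i=1,2,3$. Moving along an edge from type $3$ to $2$, from $2$ to $1$, or from $1$ to $3$ adds $(0,1)$, $(2,-2)$, or $(-3,0)$ to the parameter, respectively. No nonempty set of these three vectors has sum zero. A cycle of three or four triples would have distinct types and would give such a zero sum. So the graph induced by the triples has girth at least five. It follows that two triples adjacent to a triple $x$ share no member outside $x$, since they already share a member of $x$.

An induced $C_4$ in $G$ must contain a triple $x$. Let $z$ be the opposite vertex. If $z$ is on the rim, then $x$ and $z$ have at most one common neighbor. The same holds if $z\in Q_i$: the common neighbor is the member of $x$ in $Q_i$ if there is one, and otherwise it is a triple. If $z$ is a triple, then $x$ and $z$ have at most one common member and at most one common neighboring triple. Such a triple shares two members with each of them, so it contains their common member and is adjacent to it. Thus $G$ is $C_4$-free.

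The pairs that contain no triple are critical by the results quoted above. An edge is critical if its ends have two nonadjacent common neighbors. For an edge between triples, take their two common members. For an edge from a triple $x$ to a member $a$, take the two triples that are adjacent to $x$ and contain $a$.

It remains to find an induced path with three edges from a triple $x$ to each nonneighbor $z$.
\begin{itemize}
\item If $z$ is a triple, then $x$ and $z$ have distinct members $a,a'$ in some $Q_i$. Use $x\,a\,a'\,z$.
\item If $z$ is on the rim, choose a member $a$ of $x$ not adjacent to $z$, and a rim vertex $b$ adjacent to both $a$ and $z$. Use $x\,a\,b\,z$.
\item If $z\in Q_i$ and $x$ meets $Q_i$, choose a member $a\notin Q_i$ of $x$, and a triple $y$ containing $a$ and $z$. Use $x\,a\,y\,z$.
\item If $z\in Q_i$ and $x$ misses $Q_i$, choose a triple $y$ adjacent to $x$ whose member $b$ in $Q_i$ is not $z$. Use $x\,y\,b\,z$.\qedhere
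\end{itemize}
\end{proof}

\begin{thm}
For large $n$, $\frac52n\le\sis{n}{C_4}\le5n+O(\sqrt n)$.
\end{thm}

\begin{proof}
The lower bound is from Theorem~\ref{thm:old}. Construction~\ref{cons:c4} has $4m^2+4m+20$ vertices. It has $12m^2$ edges from triples to their members, $6m^2$ edges between triples, and $2m^2+O(m)$ other edges. Take the largest odd $m$ for which the order is at most $n$. We reach order $n$ by giving $O(m)$ triples one adjacent twin each, which adds $O(m)$ edges.
\end{proof}

\subsection{Odd Cycles}

Behrens et al.\ used line graphs of bipartite graphs for odd cycles. We make their examples sparse by gluing many small ones along a clique.

\begin{thm}
For every $k\ge3$, $\sis{n}{C_{2k-1}}=\Theta(n)$.
\end{thm}

\begin{proof}
A $C_{2k-1}$-induced-saturated graph is connected, which gives the lower bound.

Let $r=4k$. A \emph{block} is the line graph of a graph $B$ that is either $K_{r,r}$ or $K_{r,r}$ minus an edge. In each $B$, fix a vertex $o$ of degree $r$. The edges at $o$ form a clique of the block. Form $G$ from several blocks by identifying these cliques to a single clique $Q$. A block has $r^2-r$ or $r^2-r-1$ vertices outside $Q$. These numbers are coprime, so every large order $n$ occurs, and $e(G)=O(n)$.

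An induced cycle of length at least four lies within one block, because $Q$ is a clique. It then corresponds to a cycle of $B$, so its length is even. Thus $G$ is $C_{2k-1}$-free.

The paths and cycles below can be chosen greedily, since $r$ is large and $B$ misses at most one edge. Two edges $ab,ab'$ of $B$ lie on a cycle of length $2k-2$. Add an edge $ab''$ with $b''$ off this cycle. The resulting $2k-1$ vertices of $G$ induce $C_{2k-1}$ once the edge between $ab$ and $ab'$ is deleted. Two disjoint edges of $B$ are the end edges of a path with $2k-1$ edges, so the nonedges inside a block are also critical.

Finally, let $x,x'\notin Q$ lie in different blocks. Choose $q\in Q$ that, as an edge of either underlying bipartite graph, is disjoint from $x$ or $x'$ and from the missing edge, if any. The first bipartite graph has a path with three edges that begins with $x$ and ends with $q$ at $o$. The second has such a path from $x'$ with $2k-3$ edges. In $G$ these give induced paths that meet $Q$ only in their common end $q$. Their union is an induced path on $2k-1$ vertices from $x$ to $x'$, so $xx'$ is critical.
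\end{proof}

We have not classified the graphs $H$ for which $\sis{n}{H}$ is linear; even cycles of length at least six are a natural next case. Together with Theorem~\ref{thm:old}, our results show that the growth exponents $0$, $1$, $4/3$, and $3/2$ all occur. We do not know whether there are others, or whether $\sis{n}{H}=O(n^{3/2})$ whenever it is defined.

\end{document}
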